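\documentclass[12pt,leqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\swapnumbers

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ques}[defi]{Question}
\newtheorem*{thm*}{Theorem}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Li}[1]{\mathbb{L}^{#1}}
\newcommand{\pow}[1]{^{(#1)}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rrk}{rrk}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An elementary proof of linkage over semi-global fields}
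\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Daans's theorems on linkage of Pfister forms over function fields in one variable over henselian valued fields and higher local fields.
It uses no Galois cohomology, no Berkovich spaces and no classification of forms over dyadic fields.
In residue characteristic $2$ the local step is a dimension count, which also gives the bound on the $u$-invariant conjectured by Parimala and Suresh.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E81 (primary), 11E04, 12J10 (secondary)
\end{abstract}
\maketitle

\section{Introduction}

Two quaternion algebras over a number field can always be written as $(a,c)$ and $(b,c)$, with one slot in common.
In terms of norm forms, any two $2$-fold Pfister forms over such a field share a $1$-fold factor.
More generally, one says that $n$-fold Pfister forms over a field are \emph{linked} if any two of them share an $(n-1)$-fold factor.

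Daans \cite{Daa24} studied this property for function fields.
He calls $K$ an \emph{$\Li{d}$-field} if over each function field in one variable over $K$ the $(d+1)$-fold Pfister forms are linked and the $(d+2)$-fold ones are isotropic.
His main result is a transfer principle for henselian fields, in a non-dyadic and a dyadic version, together with its application to higher local fields.
In this note we reprove all three statements.
We write $vK$ and $Kv$ for the value group and residue field of $(K,v)$, and $k\pow{2}$ for the set of squares of a field $k$.

\begin{thm*}[see Theorem \ref{T:higher}]
Let $K_1,\dots,K_d$ be fields such that $K_1$ is finite and each $K_{i+1}$ is a complete discretely valued field with residue field $K_i$.
Then $K_d$ is an $\Li{d}$-field.
\end{thm*}

\begin{thm*}[see Theorem \ref{T:nondyadic}]
Let $(K,v)$ be henselian, with $\charac(Kv)\neq 2$ and $[vK:2vK]\leq 2^m$.
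If $Kv$ is an $\Li{d}$-field, then $K$ is an $\Li{d+m}$-field.
\end{thm*}

In the dyadic case we prove more.
Let $u(F)$ be the supremum of the dimensions of the non-singular anisotropic quadratic forms over $F$.

\begin{thm*}[see Theorem \ref{T:dyadic}]
Let $K$ be a henselian discretely valued field of characteristic $0$ whose residue field $k$ has characteristic $2$, with $[k:k\pow{2}]\leq 2^{d-1}$.
Then $u(F)\leq 8[k:k\pow{2}]$ for every function field in one variable $F/K$, and so $K$ is an $\Li{d+1}$-field.
\end{thm*}

For complete $K$, this bound on $u(F)$ was conjectured by Parimala and Suresh \cite{PS14}.
They proved it for perfect $k$, and showed in \cite{PS15} that $u(F)$ is finite in general.
The case of finite $k$ is due to Leep \cite{Lee13}, building on work of Heath-Brown, and a second proof for perfect $k$ is in \cite{BDM25}.
We know of no earlier proof for imperfect $k$.

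As in \cite{Daa24}, we express linkage as a bound on dimensions and check this bound locally.
The simplification lies in the two main ingredients.

The first is the local analysis.
In the dyadic case, \cite{Daa24} uses the Milnor conjectures and a presentation theorem for Pfister forms to show that the relevant forms split over inert extensions, and then applies the residue theory of such forms.
We replace all of this by one count (Proposition \ref{P:count}): on a subspace of half the dimension, an anisotropic form induces an injective semilinear map between quotients of lattices.
The count treats all rank $1$ extensions of the valuation alike.
The non-dyadic local step becomes a few lines in the Witt ring.

The second is Mehmeti's local-global principle \cite{Meh19}, which is quoted in \cite{Daa24} and whose proof uses patching on Berkovich curves.
In Section \ref{S:patching} we prove the case that we need.
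An explicit rational function reduces it to patching over two discs, which is done by the contraction principle.
A reader who prefers to quote \cite{Meh19} can skip that section.
Beyond textbook material, we use only the fact that a perfect henselian field is existentially closed in its completion.

\section{Preliminaries on quadratic forms}

Our references are \cite{Lam05,EKM08} for quadratic forms and \cite{EP05} for valuations.
We let $\nat$ contain $0$, and ``function field'' will mean a finitely generated extension of transcendence degree $1$.

For a quadratic form $q\colon V\to E$ we put $\bb(x,y)=q(x+y)-q(x)-q(y)$.
For $n\geq1$, the subgroup of the quadratic Witt group generated by the scaled $n$-fold Pfister forms is denoted by $I^n_qE$.
If $\charac(E)\neq2$, this is the $n$-th power of the fundamental ideal of the Witt ring $WE$, and we set $I_q^0E=WE$.
By Springer's theorem, anisotropic forms stay anisotropic over extensions of odd degree \cite[Corollary 18.5]{EKM08}.

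A valuation $w$ on $E$ has valuation ring $\OO_w$ with maximal ideal $\mm_w$, and is \emph{dyadic} if $\charac(Ew)=2$.
If it has rank $1$, then $E^w$ denotes the completion.
For an extension $(E,w)/(K,v)$ we have the Dimension Inequality \cite[Theorem 3.4.3]{EP05}
\[ \trdeg(Ew/Kv)+\rrk(wE/vK)\leq\trdeg(E/K), \]
where $\rrk$ denotes the rational rank.

The next lemma is a form of the classical Schwarz inequality; compare \cite{ET11}.

\begin{lem}\label{L:schwarz}
Let $q\colon V\to E$ be anisotropic, where $\charac(E)\neq2$, and let $w$ be a rank $1$ valuation on $E$.
Let $\Sigma(q)\subseteq E^\times$ be the set of all $q(x)q(y)/\bb(x,y)^2$ with $x,y\in V$ linearly independent and $\bb(x,y)\neq0$.
\begin{enumerate}[(a)]
\item If $f\in\Sigma(q)$, then $q$ is isotropic over every extension of $E$ in which $T^2-T+f$ has a root.
\item If $q$ is isotropic over $E^w$, then $w$ takes arbitrarily large values on $\Sigma(q)$.
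\item If $w$ is henselian, then $q$ is anisotropic over $E^w$, and for all $x,y\in V$
\[ 2w(\bb(x,y))\geq w(q(x))+w(q(y)). \]
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $f$ comes from $x,y$ and $\theta$ is a root, then $q(y)x-\theta\bb(x,y)y$ is an isotropic vector.

(b) Approximate a hyperbolic pair over $E^w$ by vectors $x,y\in V$.

(c) By (a) and Hensel's Lemma, $w(f)\leq0$ for all $f\in\Sigma(q)$.
This gives the first claim by (b), and the second for independent $x,y$.
For dependent $x,y$ we have $\bb(x,y)^2=4q(x)q(y)$.
\end{proof}

\section{Linkage of Pfister forms}

\begin{defi}
Let $E$ be a field and $n\in\nat$, with $n\geq2$ if $\charac(E)=2$.
We call $E$ \emph{top-$n$-linked} if every anisotropic form with class in $I^n_qE$ has dimension at most $2^n$.
\end{defi}

The next statement shows that this agrees with the terminology of \cite{Daa24}, and that $K$ is an $\Li{d}$-field precisely when all function fields over $K$ are top-$(d+1)$-linked.
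The criterion is part of \cite[Proposition 3.6]{Daa24}, which goes back to a suggestion of Becher.

\begin{prop}
For $n\geq1$, a field $E$ is top-$n$-linked if and only if its $(n+1)$-fold Pfister forms are isotropic and its $n$-fold Pfister forms are linked.
In this case each element of $I^n_qE$ is the class of an $n$-fold Pfister form.
\end{prop}
\begin{proof}
Let $E$ be top-$n$-linked.
Then $(n+1)$-fold Pfister forms are isotropic, and for $n$-fold Pfister forms $\rho,\sigma$ the Witt index of $\rho\perp-\sigma$ is at least $2^{n-1}$.
By the theorem of Elman and Lam \cite[Section 24]{EKM08}, this inequality implies that $\rho\cong\langle1,-a\rangle\otimes\tau$ and $\sigma\cong\langle1,-b\rangle\otimes\tau$ for some $a,b\in E^\times$ and an $(n-1)$-fold Pfister form $\tau$.

Conversely, if $(n+1)$-fold Pfister forms are isotropic, hence hyperbolic, then scaling does not change an $n$-fold Pfister form.
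For linked $\rho,\sigma$ as above, $\rho\perp-\sigma$ is Witt equivalent to $b\langle1,-ab\rangle\otimes\tau$.
So the classes of $n$-fold Pfister forms form a group, which must be $I^n_qE$.
\end{proof}

A top-$n$-linked field has $I_q^{n+1}=0$, so it is top-$n'$-linked for all $n'\geq n$.
The property passes to directed unions, and by Springer's theorem it descends along unions of extensions of odd degree.

\begin{lem}\label{L:extensions}
Let $k$ be an $\Li{d}$-field with $\charac(k)\neq2$.
Any extension $\ell/k$ of transcendence degree $e\leq1$ is top-$(d+e)$-linked.
\end{lem}
\begin{proof}
If $e=1$, then $\ell$ is a directed union of function fields.
If $e=0$ and $q$ is an anisotropic form in $I_q^d\ell$, then $\langle1,-T\rangle\otimes q$ is an anisotropic form in $I_q^{d+1}\ell(T)$, and the first case gives $\dim q\leq2^d$.
\end{proof}

In characteristic $2$ we only need the following well-known bound (see \cite{MMW91}).
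Its proof is the model for Proposition \ref{P:count}.

\begin{prop}\label{P:char2}
If $\charac(E)=2$, then $u(E)\leq2[E:E\pow{2}]$.
\end{prop}
\begin{proof}
Let $q$ be anisotropic.
The form $\bb$ is alternating, so it vanishes on a subspace $U$ with $2\dim U\geq\dim q$.
The map $q\colon U\to E$ is additive, injective and semilinear for $a\mapsto a^2$.
Hence $\dim U\leq[E:E\pow{2}]$.
\end{proof}

\section{Valued fields and patching}\label{S:patching}

We first patch over two discs.
Factoring an isometry by means of the Cayley transform is the method of Harbater, Hartmann and Krashen \cite{HHK09}, and cutting along a circle of irrational radius is taken from \cite{Meh19}.

\begin{lem}\label{L:patch}
Let $(K,v)$ be a perfect complete valued field with $\charac(K)\neq2$ and $vK\subseteq\rr$ countable, and let $0\neq\pi\in\mm_v$.
Let $F$ be a finite extension of the rational function field $K(s)$, and let $q\colon V\to F$ be non-singular of dimension at least $3$.
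Suppose that, both for $t=\pi s$ and for $t=\pi/s$, the form $q$ is isotropic over every compositum of $F$ and $\Frac\OO_v[[t]]$ over $K(t)$.
Then $q$ is isotropic.
\end{lem}
\begin{proof}
\emph{The fields.}
Choose a real number $\gamma\notin\qq\cdot vK$ with $|\gamma|<v(\pi)$.
Let $E_0$ be the ring of series $\sum_{n\in\zz}a_ns^n$ over $K$ with $v(a_n)+n\gamma\to\infty$ as $|n|\to\infty$.
It is complete for the valuation $\min_n(v(a_n)+n\gamma)$.
Each non-zero series has a unique term of least value, so it is invertible.
Thus $E_0$ is a field, and $K(s)$ is dense in it.
Let $A_+$ and $A_-$ be the subrings of series in $s$ and in $s^{-1}$ respectively, and put $E_\pm=\Frac A_\pm$.
Then $\OO_v[[\pi s^{\pm1}]]\subseteq A_\pm$.

Let $y\in A_+$ be non-zero, with term of least value in degree $n$.
Repeated division by this term shows that $1,s,\dots,s^{n-1}$ span $A_+/yA_+$ over $K$, so $y$ divides a non-zero polynomial.
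The same holds for $A_-$.
Hence for $x\in E_+\cap E_-$ there are $N\in\nat$ and $0\neq p\in K[s]$ with $px\in A_+\cap s^NA_-\subseteq K[s]$.
So $E_+\cap E_-=K(s)$.

For $*\in\{+,-,0\}$ put $F_*=F\otimes_{K(s)}E_*$ and $V_*=V\otimes_{K(s)}E_*$, so that $V_+\cap V_-=V$.
The extension $E_0/K(s)$ is separable, because $K$ is perfect and the value of $s$ is not divisible by any prime.
So each $F_*$ is a finite product of fields.
By hypothesis there are $\xi_\pm\in V_\pm$ with $q(\xi_\pm)=0$ which are non-zero in every factor.

\emph{Every isometry $g$ of $V_0$ close to $1$ equals $g_-g_+$ for isometries $g_\pm$ of $V_\pm$.}
Fix a $K(s)$-basis of the skew-adjoint $F$-endomorphisms of $V$.
It identifies the skew-adjoint endomorphisms of $V_0$ with some $E_0^N$, which we give the maximum norm.
Split $X\in E_0^N$ as $X_-+X_+$, where $X_-$ collects the negative powers of $s$; neither part has larger norm than $X$.
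The Cayley transform $C(X)=(1+X)(1-X)^{-1}$ is a homeomorphism from a neighbourhood of $0$ in $E_0^N$ onto a neighbourhood of $1$ in the isometry group, with inverse $g\mapsto(g-1)(g+1)^{-1}$.
Near the origin we have
\[ C(X)C(Y)=C\bigl(X+Y+\psi(X,Y)\bigr), \]
where $\psi$ is a rational map which vanishes at $0$ together with its differential.
So if $W$ lies in a small enough closed ball around $0$, then $X\mapsto W-\psi(X_-,X_+)$ is a contraction of this ball.
Its fixed point satisfies $C(W)=C(X_-)C(X_+)$, as required.

\emph{Conclusion.}
Over each factor of $F_0$, some product of reflections maps $\xi_+$ to $\xi_-$, by the theorems of Witt and Cartan--Dieudonn\'e.
As $\dim q\geq3$, there is also a reflection fixing $\xi_+$, so we can use the same number of reflections in all factors.
Thus $g\xi_+=\xi_-$, where $g$ is a product of reflections in vectors $x_i\in V_0$ with $q(x_i)\in F_0^\times$.
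Approximating the $x_i$ by vectors of $V$, we find an isometry $h$ of $V$ with $gh^{-1}$ close to $1$.
Write $gh^{-1}=g_-g_+$.
Then $g_+h\xi_+=g_-^{-1}\xi_-$ is an isotropic vector in $V_+\cap V_-=V$.
\end{proof}

The following is a case of \cite[Corollary 3.19]{Meh19}, in the henselian form given in \cite{BDGMZ}.
The function $s$ in the proof does the work of Mehmeti's nice covers and parity functions.

\begin{thm}[Mehmeti]\label{T:LG}
Let $(K,v)$ be henselian of rank $1$, with $\charac(K)\neq2$ and $vK$ countable.
Let $q$ be an anisotropic form of dimension at least $3$ over a function field $F/K$.
Then $q$ is anisotropic over $F^w$ for some rank $1$ valuation $w$ on $F$ which extends $v$ or is trivial on $K$.
\end{thm}
\begin{proof}
Suppose not.
Let $Z$ be the set of extensions of $v$ to $F$, of any rank.
Their valuation rings form a closed subset of $\{0,1\}^F$, so $Z$ is compact.
Fix $0\neq a\in\mm_v$.
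Each $w\in Z$ has rank at most $2$, and Lemma \ref{L:schwarz}(b), applied to its rank $1$ coarsening, gives $f\in\Sigma(q)$ with $w(f)>v(a)$.
This condition on $w$ is open, so there are $f_1,\dots,f_r\in\Sigma(q)$ with
\begin{equation}\label{eq:cover}
\max_i w(f_i)>v(a)\quad\text{for all }w\in Z.
\end{equation}
We derive a contradiction from \eqref{eq:cover} and the anisotropy of $q$ alone.

\emph{We may assume that $K$ is perfect and complete and that $vK$ is dense in $\rr$.}
Take a maximal algebraic extension of $F$ over which $q$ is anisotropic, and let $K'$ be the algebraic closure of $K$ in it.
By Springer's theorem every polynomial of odd degree over $K'$ has a root.
So $K'$ is perfect with countable dense value group, and so is its completion $K''$.
The extension $FK'/K'$ is regular, so $FK'\otimes_{K'}K''$ is a domain.
A non-trivial zero of $q$ over this domain, written in a $K'$-basis of $FK'$, is a non-zero solution in $K''$ of a finite system of equations over $K'$.
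But a perfect henselian field is existentially closed in its completion \cite[Theorem 5.9]{Kuh16}, so such a zero would give one over $FK'$.
Hence we can replace $K$ by $K''$ and $F$ by $\Frac(FK'\otimes_{K'}K'')$.
This preserves \eqref{eq:cover}.

\emph{The function $s$.}
For $i<j$ choose a non-zero polynomial $P_{ij}$ over $K$ with $P_{ij}(f_i,f_j)=0$.
Choose $a_1,\dots,a_r\in K$ with $0<v(a_i)<v(a)$ such that, in each $P_{ij}(a_iX,a_jY)$, the non-zero coefficients have distinct values.
This only requires $(v(a_i))_i$ to avoid finitely many hyperplanes in $\rr^r$.
Put $g_i=f_i/a_i$.
If $0\neq\pi\in\mm_v$ has small enough value $\varepsilon$, then for every $w\in Z$:
\begin{enumerate}[(i)]
\item $w(g_i)>\varepsilon$ for some $i$;
\item $w(g_i)\geq-\varepsilon$ implies $w(f_i)>0$;
\item $|w(g_i)|\leq\varepsilon$ for at most one $i$.
\end{enumerate}
Indeed, (i) and (ii) hold once $\varepsilon<v(a_i)<v(a)-\varepsilon$ for all $i$.
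If (iii) failed for $i<j$, the terms of $P_{ij}(a_ig_i,a_jg_j)$ would still have distinct values, although their sum is $0$.

For $J\subseteq\{1,\dots,r\}$ put $g_J=\prod_{i\in J}g_i$, and define
\[ S_0=\sum_{|J|\text{ even}}g_J,\qquad S_1=\sum_{|J|\text{ odd}}g_J,\qquad s=S_1/S_0. \]
For $w\in Z$ let $\mu(w)=\min_Jw(g_J)$.
If this minimum is attained at $J_0$, then $w(g_J)-\mu(w)$ is the sum of the $|w(g_i)|$ over the symmetric difference of $J$ and $J_0$.
By (iii), each of $S_0$ and $S_1$ therefore has at most one term of value $\leq\mu(w)+\varepsilon$.
It follows that $\min\{w(S_0),w(S_1)\}=\mu(w)$, and that
\begin{equation}\label{eq:dominant}
w(S_0)\leq w(S_1)+\varepsilon\quad\Longrightarrow\quad w(S_0)=\min_{|J|\text{ even}}w(g_J)\leq\mu(w)+\varepsilon.
\end{equation}

We check that $s$ is defined and transcendental over $K$.
Take $i$ such that $w(f_i)>0$ for some $w\in Z$.
Then $f_i$ is transcendental, since otherwise $K(f_i)$ would be henselian and $T^2-T+f_i$ would have a root in $F$, against Lemma \ref{L:schwarz}(a).
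Let $w'\in Z$ extend the Gauss valuation of $K(g_i)$.
Then $\mu(w')$ is attained by exactly two terms, $g_J$ and $g_Jg_i$, one in each sum.
So $S_0,S_1\neq0$, and $s$ has the same residue as $g_i^{\pm1}$, which is transcendental over $Kv$.

\emph{Isotropy on the two discs.}
We verify the hypothesis of Lemma \ref{L:patch} for $t=\pi s$; for $t=\pi/s$, exchange even and odd.
Let $L$ be a compositum as in that lemma, and let $R$ be the integral closure of $\OO_v[[t]]$ in $L$.
Since $\OO_v[[t]]$ is a henselian local ring, so is the domain $R$.
Being local and integrally closed, $R$ is the intersection of the valuation rings of $L$ which dominate it \cite[VI, \S1, no.~3]{Bou}.
Let $Y$ be the non-empty set of these valuations.

Each $w\in Y$ restricts to an element of $Z$ with $w(\pi s)>0$, so \eqref{eq:dominant} applies to it.
Hence $g_J/S_0\in R$ whenever $|J|$ is even.
These elements add up to $1$, so one of them, say $g_I/S_0$, is a unit of $R$.
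Therefore
\[ w(g_I)\leq\mu(w)+\varepsilon\quad\text{for all }w\in Y. \]
Comparing $g_I$ with $g_I/g_i$ gives $w(g_i)\leq\varepsilon$ for all $i\in I$, so by (i) there is an index $j\notin I$.
Comparing $g_I$ with $g_Ig_j$ gives $w(g_j)\geq-\varepsilon$ for all $w\in Y$.
By (ii), $f_j$ lies in the maximal ideal of $R$.
So $T^2-T+f_j$ has a root in $R$, and $q$ is isotropic over $L$.

Now Lemma \ref{L:patch} shows that $q$ is isotropic, a contradiction.
\end{proof}

\section{Linkage over henselian valued fields}

We start with the non-dyadic case, which is treated in \cite[Proposition 5.1]{Daa24} by means of residue forms.

\begin{prop}\label{P:local}
Let $(K,v)$ be non-dyadic and henselian, with $[vK:2vK]\leq2^m$.
If $Kv$ is top-$n$-linked, then $K$ is top-$(n+m)$-linked.
\end{prop}
\begin{proof}
The elements of $1+\mm_v$ are squares.
By the usual presentation of the Witt ring, $\langle\overline a\rangle\mapsto\langle a\rangle$ for $a\in\OO_v^\times$ therefore defines a ring homomorphism $W(Kv)\to WK$.
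Let $J_i$ be the image of $I_q^i(Kv)$.
Choose $t_1,\dots,t_m\in K^\times$ whose values generate $vK/2vK$, and put $\tau_i=\langle1,-t_i\rangle$.
Then $WK=J_0[\tau_1,\dots,\tau_m]$, and the fundamental ideal is generated by $J_1$ and the $\tau_i$.
Since $\tau_i^2=2\tau_i$, $2\in J_1$ and $J_{n+1}=0$, we get
\[ I_q^{n+m}K=\sum_{S\subseteq\{1,\dots,m\}}J_{n+m-|S|}\prod_{i\in S}\tau_i=J_n\,\tau_1\cdots\tau_m. \]
Each class on the right contains a form of dimension at most $2^n\cdot2^m$.
\end{proof}

\begin{cor}\label{C:local}
Let $(K,v)$ be non-dyadic, with $[vK:2vK]\leq2^m$ and $Kv$ an $\Li{d}$-field.
Let $e\in\{0,1\}$, and let $(E,w)$ be a henselian extension of $(K,v)$ with $\trdeg(Ew/Kv)+\rrk(wE/vK)\leq e$.
Then $E$ is top-$(d+m+e)$-linked.
\end{cor}
\begin{proof}
Put $r=\rrk(wE/vK)$.
By Lemma \ref{L:extensions} and Proposition \ref{P:local}, it suffices to show that $[wE:2wE]\leq2^{m+r}$.
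We may replace $wE$ by a subgroup $G\supseteq vK$ for which $Q=G/vK$ is finitely generated.
Then $|Q/2Q|\leq2^r|Q[2]|$, and the claim follows from the exact sequence
\[ 0\to Q[2]\to vK/2vK\to G/2G\to Q/2Q\to0.\qedhere \]
\end{proof}

In the dyadic case we run the proof of Proposition \ref{P:char2} modulo the square of a uniformiser.
We count dimensions over the residue field of the \emph{base} field, so that nothing needs to be known about the value group, residue field or defect of the extension.

\begin{prop}\label{P:count}
Let $(K,v)$ be a dyadic discretely valued field of characteristic $0$ with residue field $k$, and assume that $\nu=[k:k\pow{2}]$ is finite.
Let $(E,w)$ be a rank $1$ extension of $(K,v)$ with $\trdeg(E/K)\leq e$, where $e\in\nat$.
If $q\colon V\to E$ is anisotropic over $E^w$, then $\dim q\leq2^{e+2}\nu$.
\end{prop}
\begin{proof}
Some extension $\Omega/E^w$ of degree $1$ or $3$ contains a cube root $\pi$ of a uniformiser of $K$, and $q$ is anisotropic over $\Omega$.
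Replace $K$ by the closure of $K(\pi)$ in $\Omega$, and $E$ by its compositum with this field.
This preserves $k$ and the bound $e$.
Now $K$ is complete with uniformiser $\pi$, and in terms of an absolute value belonging to $w$ we have $|2|\leq|\pi|^3$.
Lemma \ref{L:schwarz}(c), applied over $\Omega$, gives $|\bb(x,y)|^2\leq|q(x)q(y)|$.
So $|q(x)|^{1/2}$ is an ultrametric norm on $V$, and $|\bb|\leq1$ on its unit ball $\Lambda$.

\emph{A subspace on which $q$ is nearly additive.}
The Gram determinants of the bases of $V$ contained in $\Lambda$ have absolute value at most $1$.
Choose such a basis for which this absolute value exceeds $|\pi|$ times the supremum.
Replacing its $i$-th vector by $x\in\Lambda$ multiplies the Gram determinant by $x_i^2$, where $x_i$ is the $i$-th coordinate of $x$.
Hence $|x_i|^2\leq|\pi|^{-1}$ for all $x\in\Lambda$.
Write $q(x)=\sum_{i\leq j}q_{ij}x_ix_j$, so that $|q_{ij}|\leq1$, and put $\beta(x,y)=\sum_{i\leq j}q_{ij}x_iy_j$.
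The alternating form $\beta(x,y)-\beta(y,x)$ vanishes on a subspace $U$ of dimension $h\geq\frac12\dim q$.
On $U$ we have $\bb=2\beta$, and therefore
\begin{equation}\label{eq:additive}
|\bb(x,y)|\leq|2|\,|\pi|^{-1}\leq|\pi|^2\quad\text{for all }x,y\in U\cap\Lambda.
\end{equation}

\emph{The count.}
Fix a basis $u_1,\dots,u_h$ of $U$.
For $j\in\nat$, let $C_j\subseteq E$ be the $K$-span of the products of at most $j$ coefficients of $q|_U$ in this basis.
Put
\[ M=\Lambda\cap(C_ju_1\oplus\dots\oplus C_ju_h),\qquad N=\OO_w\cap C_{2j+1}. \]
These are the unit balls of finite-dimensional normed spaces over the complete discretely valued field $K$.
So they are free $\OO_v$-modules, of ranks $h\dim_KC_j$ and $\dim_KC_{2j+1}$.
We have $q(M)\subseteq N$, and by \eqref{eq:additive} the form $q$ induces an additive map
\[ M/\pi M\longrightarrow N/\pi^2N. \]
It is injective, because $q(x)\in\pi^2N$ implies $x/\pi\in M$.
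As $2\in\pi^2\OO_v$, squaring defines a ring homomorphism $k\to\OO_v/\pi^2\OO_v$.
This makes $\OO_v/\pi^2\OO_v$ a $k$-vector space of dimension $2\nu$, and for this structure our map is $k$-linear.
Hence
\[ h\dim_KC_j\leq2\nu\dim_KC_{2j+1}. \]
For large $j$, the Hilbert function $\dim_KC_j$ is a non-zero polynomial in $j$ of degree at most $e$.
Letting $j\to\infty$ gives $h\leq2^{e+1}\nu$.
\end{proof}

\section{Linkage over semi-global fields}

We can now prove Theorems 6.3, 6.6 and 6.10 of \cite{Daa24}.
The reduction to rank $1$ in the first proof follows the pattern of \cite{BDGMZ,Daa24}, with subfields chosen much as in \cite{BDM25}.

\begin{thm}\label{T:nondyadic}
Let $d,m\in\nat$, and let $(K,v)$ be non-dyadic and henselian, with $[vK:2vK]\leq2^m$.
If $Kv$ is an $\Li{d}$-field, then $K$ is an $\Li{d+m}$-field.
\end{thm}
\begin{proof}
Assume first that $\rrk(vK)$ is finite.
Then $vK$ is countable and of finite rank.
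We use induction on the rank, the case of rank $0$ being clear.

Let $v$ have rank $1$, and put $n=d+m+1$.
Suppose that, for some function field $F/K$, there is an anisotropic form in $I_q^nF$ of dimension greater than $2^n$.
Theorem \ref{T:LG} gives a valuation $w$ for which $F^w$ is not top-$n$-linked.
If $w$ extends $v$, this contradicts Corollary \ref{C:local} with $e=1$, by the Dimension Inequality.
If $w$ is trivial on $K$, then $w$ is discrete and $Fw/K$ is finite.
So $Fw$ is top-$(n-1)$-linked by Corollary \ref{C:local} with $e=0$, and we contradict Proposition \ref{P:local}.

If $v$ has larger rank, it is composed of henselian valuations $v_1$ on $K$ and $v_2$ on $Kv_1$, both of smaller rank.
As $v_1K=vK/v_2(Kv_1)$ is torsion-free, we have $[vK:2vK]=[v_1K:2v_1K]\cdot[v_2(Kv_1):2v_2(Kv_1)]$.
Apply the induction hypothesis to $v_2$ and then to $v_1$.

In general, let $B\subseteq\OO_v$ lift a transcendence basis of $Kv$ over its prime field.
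For a finite set $X\subseteq K$, let $K_X$ be the relative algebraic closure in $K$ of the subfield generated by $B\cup X$.
Then $K_X$ is henselian, and $\rrk(vK_X)\leq|X|+1$.
By Hensel's Lemma the algebraic extension $Kv/K_Xv$ is purely inseparable, so it is a union of extensions of odd degree.
The same holds for its compositum with any function field over $K_Xv$, and hence $K_Xv$ is an $\Li{d}$-field.
It also follows that every unit of $\OO_v$ is a square times a unit from $K_X$.
So if $a\in K_X^\times$ and $v(a)\in2vK$, then for some unit $c$ from $K_X$ the element $ac$ is a square in $K$, and thus in $K_X$.
This shows that $[vK_X:2vK_X]\leq2^m$.
By the first part, each $K_X$ is an $\Li{d+m}$-field.
Every function field over $K$ is a directed union of function fields over the $K_X$, and the theorem follows.
\end{proof}

\begin{thm}\label{T:dyadic}
Let $d\geq1$, and let $(K,v)$ be a dyadic henselian discretely valued field of characteristic $0$ with $\nu=[Kv:(Kv)\pow{2}]\leq2^{d-1}$.
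Then $u(F)\leq8\nu$ for every function field $F/K$.
In particular, $K$ is an $\Li{d+1}$-field.
\end{thm}
\begin{proof}
Let $q$ be anisotropic over $F$ with $\dim q\geq3$, and take $w$ as in Theorem \ref{T:LG}.
If $w$ extends $v$, then $\dim q\leq8\nu$ by Proposition \ref{P:count} with $e=1$.
Otherwise $w$ is discrete, and $Fw$ is a finite extension of $K$, hence henselian.
Lemma \ref{L:schwarz}(c) and Proposition \ref{P:count} with $e=0$ give $u(Fw)\leq4\nu$.
Since $F^w\cong Fw(\!(T)\!)$, we get $\dim q\leq u(F^w)=2u(Fw)\leq8\nu$; see \cite[VI, \S1]{Lam05} for the equality.
Finally, $8\nu\leq2^{d+2}$, so $F$ is top-$(d+2)$-linked.
\end{proof}

\begin{thm}\label{T:higher}
Let $d\geq1$, and let $K_1,\dots,K_d$ be fields such that $K_1$ is finite and each $K_{i+1}$ is a complete discretely valued field with residue field $K_i$.
Then $K_d$ is an $\Li{d}$-field.
\end{thm}
\begin{proof}
If $\charac(K_i)=2$, then $K_i$ is a field of iterated Laurent series in $i-1$ variables over $K_1$, so $[K_i:K_i\pow{2}]=2^{i-1}$.
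Thus if $\charac(K_d)=2$, every function field $F/K_d$ has $[F:F\pow{2}]=2^d$, and it is top-$(d+1)$-linked by Proposition \ref{P:char2}.

Otherwise, let $j$ be minimal with $\charac(K_j)\neq2$.
Then $K_j$ is an $\Li{j}$-field.
For $j>1$ this is Theorem \ref{T:dyadic}.
For $j=1$ it holds because function fields over finite fields have $u$-invariant at most $4$, by the theorems of Chevalley and Tsen--Lang.
Now apply Theorem \ref{T:nondyadic} to $K_{j+1},\dots,K_d$ in turn.
\end{proof}

Proposition \ref{P:count} holds in every transcendence degree, whereas Theorem \ref{T:LG} is confined to curves.
This suggests the following question, which has a positive answer when $K$ is complete with finite residue field \cite{Lee13}.

\begin{ques}
For $K$ and $\nu$ as in Theorem \ref{T:dyadic}, is $u(F)\leq2^{e+2}\nu$ for every extension $F/K$ of transcendence degree $e$?
\end{ques}

\begin{thebibliography}{MMW91}

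\bibitem[BDGMZ]{BDGMZ}
K.~J. Becher, N.~Daans, D.~Grimm, G.~Manzano-Flores and M.~Zaninelli,
\emph{Sums of squares in function fields over a henselian valued field}, arXiv:2302.11425.

\bibitem[BDM25]{BDM25}
K.~J. Becher, N.~Daans and V.~Mehmeti,
\emph{The $u$-invariant of function fields in one variable}, arXiv:2502.13086.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem[Daa24]{Daa24}
N.~Daans, \emph{Linkage of Pfister forms over semi-global fields},
Math. Z. (2024), doi:10.1007/s00209-024-03598-2, arXiv:2402.10826.

\bibitem[EKM08]{EKM08}
R.~Elman, N.~Karpenko and A.~Merkurjev,
\emph{The Algebraic and Geometric Theory of Quadratic Forms}, Amer. Math. Soc., 2008.

\bibitem[EP05]{EP05}
A.~J. Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[ET11]{ET11}
M.~A. Elomary and J.-P. Tignol,
\emph{Springer's theorem for tame quadratic forms over Henselian fields},
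Math. Z. \textbf{269} (2011), 309--323.

\bibitem[HHK09]{HHK09}
D.~Harbater, J.~Hartmann and D.~Krashen,
\emph{Applications of patching to quadratic forms and central simple algebras},
Invent. Math. \textbf{178} (2009), 231--263.

\bibitem[Kuh16]{Kuh16}
F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields},
J. Reine Angew. Math. \textbf{719} (2016), 1--43.

\bibitem[Lam05]{Lam05}
T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem[Lee13]{Lee13}
D.~B. Leep, \emph{The $u$-invariant of $p$-adic function fields},
J. Reine Angew. Math. \textbf{679} (2013), 65--73.

\bibitem[Meh19]{Meh19}
V.~Mehmeti, \emph{Patching over Berkovich curves and quadratic forms},
Compos. Math. \textbf{155} (2019), 2399--2438.

\bibitem[MMW91]{MMW91}
P.~Mammone, R.~Moresi and A.~R. Wadsworth,
\emph{$u$-invariants of fields of characteristic $2$},
Math. Z. \textbf{208} (1991), 335--347.

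\bibitem[PS14]{PS14}
R.~Parimala and V.~Suresh,
\emph{Period-index and $u$-invariant questions for function fields over complete discretely valued fields},
Invent. Math. \textbf{197} (2014), 215--235.

\bibitem[PS15]{PS15}
R.~Parimala and V.~Suresh,
\emph{On the $u$-invariant of function fields of curves over complete discretely valued fields},
Adv. Math. \textbf{280} (2015), 729--742.

\end{thebibliography}
\end{document}
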